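# Sharp lower bounds for eigenfunction restrictions away from the support of the defect measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a closed hypersurface at distance $d$ from the projected support of the defect measure of a sequence of Laplace eigenfunctions. Canzani and Toth stated the bound $\|u_h\|_{L^2(H)}\ge e^{-(d+\varepsilon)/h}$ when $d$ is small and $H$ lies in a lacunary region. We replace $d$ by the optimal exponent, an explicit integral equal to $\frac23\sqrt{2k}\,d^{3/2}+O(d^2)$, where $k$ bounds the principal curvatures of $H$. We remove both the lacunarity and the smallness of $d$ for all leaves of a foliation outside a set of Hausdorff dimension zero. We also prove local and Schrödinger versions, and a reverse Agmon estimate with the optimal constant near the caustic.

## 1. Introduction

Let $(M,g)$ be a compact connected smooth Riemannian manifold without boundary, of dimension $n\ge2$. Let $V\in C^\infty(M;\mathbb R)$. Along a sequence $h=h_j\to0$, suppose that
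$$P_hu_h=0,\qquad P_h=-h^2\Delta+V-E_h,\qquad E_h\to E,\qquad \|u_h\|_{L^2}=1 .$$
The *Laplace case* is $V=0$, $E_h=1$. When the sequence has a defect measure $\mu$, put $K=\operatorname{supp}\pi_*\mu$.

Hypersurfaces are smooth and embedded, and *closed* means compact without boundary. We study the following two bounds, each required for every $\varepsilon>0$ and all sufficiently small $h$:
$$\|u_h\|_{L^2(H)}\ge e^{-(I+\varepsilon)/h},\tag{$R_I$}$$
$$\|u_h\|_{L^2(H)}+\|\partial_\nu u_h\|_{L^2(H)}\ge e^{-(I+\varepsilon)/h}.\tag{$C_I$}$$
Following Toth and Zelditch, $H$ is *good* if $(R_I)$ holds for some finite $I$.

### Previous results

* Canzani and Toth [CT, Theorem 1] state $(R_I)$ with $I=d(H,K)$ in the Laplace case, for $H$ in a lacunary region and close to $K$. Their bounds for tubes and for Schrödinger operators are also linear in $d(H,K)$. I know of no better general exponent.
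* Galkowski and Léautaud [GL] prove that, in the Laplace case, every nonempty piece of hypersurface satisfies $(C_I)$ for some unspecified finite $I$.
* Hypersurfaces bounding a domain in $\{V>E\}$ are good [CT2]. Toth and Wu [TW] give explicit exponents near $\{V=E\}$, with the Agmon distance multiplied by a constant $\tau_0\ge1$. They leave open whether one can take $\tau_0=1$. Wu [W] has an improvement in the analytic case under a Neumann condition.
* Toth and Zelditch [TZ] prove goodness along density-one subsequences under dynamical assumptions. Wu and Xiao [WX] prove uniform lower bounds in integrable systems, for certain hypersurfaces that meet $K$.

The statement in [CT] needs a correction. It includes open pieces of hypersurfaces, and it admits differential lacunary operators [CT, Remarks 1.2 and 1.4]. In that generality it is false (Example 6.2). In the proof [CT, §3.4], an $O(h^\infty)$ error is absorbed into the mass on a small tube, although it is controlled only by the mass on a larger tube. We use no result of [CT].

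### Results

**Definition.** An open set $U\subset M$ is *lacunary with exponent* $A\in(0,\infty]$ if each of its points has a neighbourhood $O$ carrying a differential operator $Q_h=\sum_{|\alpha|\le N}a_\alpha(x;h)(hD)^\alpha$ such that:

* the coefficients converge in $C^\infty$ as $h\to0$;
* the limiting symbol $q$ does not vanish on $\{x\in O,\ |\xi|^2=E-V(x)\}$;
* $\limsup h\log\|Q_hu_h\|_{L^2(O)}\le-A$.

This includes the differential lacunary operators of [CT]. Section 7 shows that it also covers their order-zero pseudodifferential definition. In the examples of [CT] (forbidden regions, warped products and integrable systems), one has $A=\infty$ and $M\setminus U$ has finitely many components.

Suppose that the sectional curvature of $M$ is at least $\kappa$. Given $k\ge0$, let
$$J''+\kappa J=0,\qquad J(0)=1,\qquad J'(0)=k .$$
We consider $d>0$ such that $J'\ge0$ on $[0,d]$. This is automatic if $\kappa\le0$, which can always be arranged by lowering $\kappa$. Put
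$$I_{\kappa,k}(d)=\int_0^d\sqrt{\frac{J(d)^2}{J(t)^2}-1}\;dt .$$
Since $J(d)^2/J(t)^2-1=(d-t)(2k+O(d))$, we have
$$I_{\kappa,k}(d)=\tfrac23\sqrt{2k}\,d^{3/2}+O(d^2)\qquad(d\to0).$$

**Theorem 1 (optimal exponent).** In the Laplace case, let $H$ be a closed hypersurface with principal curvatures in $[-k,k]$. Let $d=d(H,K)>0$ and $I=I_{\kappa,k}(d)$.

(a) $(C_I)$ holds, and the same lower bound holds for the $L^2$ norm on any neighbourhood of $H$.

(b) Let $U$ be lacunary with exponent $A$.

* If $M\setminus U$ has finitely many components, there is $a>0$, depending only on $U$ and the sequence, such that $(R_I)$ holds for every such $H\subset U$ with $I<a$.
* If $H$ bounds a compact domain contained in $U$, then $(R_I)$ holds whenever $I<A$. For $A=\infty$ no smallness of $d$ is needed.

(c) The exponent is optimal. On the unit sphere $S^n$, for all $k,d>0$ with $\operatorname{arccot}k+d<\pi/2$, there are a sequence and a hypersurface $H$ as in the second case of (b) with
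$$\lim h\log\|u_h\|_{L^2(H)}=-I_{1,k}(d).$$

For fixed $U$ and $k$, part (b) therefore improves the exponent $d$ to $O(d^{3/2})$ for all closed hypersurfaces close to $K$.

The next theorem needs no lacunarity. It assumes only that
$$\sum_je^{-\varepsilon/h_j}<\infty\quad\text{for all }\varepsilon>0.\tag{S}$$
By Weyl's law, (S) holds for every orthonormal sequence of Laplace eigenfunctions, including a full eigenbasis.

**Theorem 2 (almost every hypersurface).** In the Laplace case, assume (S). Let $\rho$ be a smooth function without critical points on an open subset of $M$, and let $H_t=\{\rho=t\}$. There is a set $\mathcal E\subset\mathbb R$ of Hausdorff dimension zero such that the following hold for $t\notin\mathcal E$.

(a) If $H_t$ is closed and $I$ is its exponent from Theorem 1, then $H_t$ satisfies $(R_I)$.

(b) Every nonempty open piece of $H_t$ is good. This part needs no defect measure.

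The exceptional set can contain a dense $G_\delta$ (Example 6.2).

**Theorem 3 (potentials and local pieces).** Let $V$ be arbitrary.

(a) Let $\lambda>k\max(E-V)+\frac12\max|\nabla V|$. Then Theorems 1(a), 1(b) and 2(a) hold with $I=\frac23\sqrt{2\lambda}\,d^{3/2}$, provided $d<d_0(\lambda,k,g,V,E)$.

(b) Let $q_0\in K$, and let $\rho$ be smooth with $\rho(q_0)=0$ and $|\nabla\rho(q_0)|=1$. Let $B$ be a small ball about $q_0$, and let $H_t=B\cap\{\rho=t\}$. Evaluating at $q_0$, let
$$k_0=\max_{|e|=1,\ e\perp\nabla\rho}\big(-\nabla^2\rho(e,e)\big),\qquad \lambda>\max\big\{0,\ k_0(E-V)+\tfrac12\langle\nabla V,\nabla\rho\rangle\big\}.$$
Put $I=\frac23\sqrt{2\lambda}\,t^{3/2}$. For all small $t>0$, $H_t$ satisfies $(C_I)$. It satisfies $(R_I)$:

* for all small $t>0$ outside a set of dimension zero, if (S) holds;
* for all small $t>0$, if $(\overline B\cap\{\rho\ge0\})\setminus\{q_0\}$ lies in a lacunary set.

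Finally, let $d_E$ be the distance to $\{V\le E\}$ in the Agmon metric $(V-E)_+g$.

**Theorem 4 (sharp reverse Agmon estimate).** Let $E$ be a regular value of $V$. Suppose that $h\log\|u_h\|_{L^2(O)}\to0$ for every neighbourhood $O$ of $\{V=E\}$. There is $\delta_0=\delta_0(g,V,E)>0$ such that, for $0<\tau<\delta_0$ and $0<\delta_1<\delta_2<\delta_0$,
$$\lim h\log\|u_h\|_{L^2(\{d_E=\tau\})}=-\tau,\qquad \lim h\log\|e^{d_E/h}u_h\|_{L^2(\{\delta_1<d(\cdot,\{V\le E\})<\delta_2\})}=0 .$$

The hypothesis follows from the control assumption of [TW]. So their constant can be taken to be $\tau_0=1$ in a sufficiently thin collar.

### Method

We show that the local exponential size of $u_h$ obeys a maximum principle, formulated with test functions as for viscosity solutions. Its source is the Carleman estimate of Hörmander, with the boundary version of Lebeau and Robbiano [LR]; we include a proof. The weights solve an ODE in a distance function, as in Galkowski and Toth's work on Steklov eigenfunctions [GT]. Calabi's support functions handle the cut locus. For analytic potentials, sharp tunnelling bounds related to Theorem 4 go back to Martinez [M].

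## 2. The rate function

Write $W=E-V$. For numbers $a_h\ge0$, put $\Lambda a_h=\limsup h\log a_h$, the *rate* of $a_h$. The rate of a finite sum is the maximum of the rates, and powers of $h$ do not affect it.

All our hypotheses pass to subsequences. To prove $(R_I)$ it therefore suffices to prove $\Lambda\|u_h\|_{L^2(H)}\ge-I$ for every subsequence, and similarly for the other lower bounds. The constant $a$ and the set $\mathcal E$ will be chosen once, for the full sequence.

Let $D$ be an open set, or a *half-neighbourhood* $O\cap\{x_n\ge0\}$ in Fermi coordinates of a hypersurface. Let $v_h\in C^\infty(D)$ be *tempered*, meaning that each derivative is locally bounded by a power of $1/h$. Define
$$w_v(x)=\lim_{r\to0}\Lambda\|v_h\|_{H^1(B(x,r)\cap D)}\in[-\infty,0].$$
This function is upper semicontinuous. If $\psi$ is continuous, $S\subset D$ is compact, and $O$ is a neighbourhood of $x$ in $D$, then
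$$\begin{aligned}\Lambda\big\|e^{\psi/h}(|v_h|+|\nabla v_h|)\big\|_{L^2(S)}&\le\max_S(w_v+\psi),\\ \Lambda\big\|e^{\psi/h}(|v_h|+|\nabla v_h|)\big\|_{L^2(O)}&\ge(w_v+\psi)(x).\end{aligned}\tag{2.1}$$
The first inequality follows by taking a finite cover, and the second from the definition.

Write $w=w_u$ on $M$. Interior elliptic estimates give
$$\|u_h\|_{C^s(B(x,r))}\le Ch^{-N_s}\|u_h\|_{L^2(B(x,2r))}.$$
So $u_h$ is tempered, and in the definition of $w$ we may replace $H^1$ by $L^2$ or by any $C^s$. We have $w=0$ on $K$, for every subsequence. Passing to a subsequence can only decrease $w$.

We will often use the following fact.

**Interpolation.** If $f_h$ is tempered on an open subset of a Euclidean space or half-space, and $\Lambda\|f_h\|_{L^2}\le b$, then every local $H^s$ norm of $f_h$ has rate at most $b$. This follows from $\|\chi f\|_{H^s}\le C\|\chi f\|_{L^2}^{1-s/N}\|\chi f\|_{H^N}^{s/N}$ by letting $N\to\infty$.

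For a smooth real function $\psi$, put $m=|\nabla\psi|^2+W$. Call $\psi$ *admissible at $x$* if $\nabla\psi(x)\neq0$ and, for some $\beta\in\mathbb R$, at the point $x$,
$$\nabla^2\psi(e,e)\ge-\beta\quad\text{for all unit }e\perp\nabla\psi,\qquad \langle\nabla m,\nabla\psi\rangle>2\beta m.\tag{2.2}$$
Increasing $\beta$ slightly makes both inequalities strict. So admissibility is an open condition.

**Lemma 2.1.** Let $x_0\in D$, let $\psi$ be admissible at $x_0$, and suppose that $w_v(x_0)>\Lambda\|P_hv_h\|_{L^2(D)}$. If $x_0$ lies on the boundary $\{x_n=0\}$, assume also that $v_h=0$ on that boundary, and that either $\partial_nv_h=0$ there or $\partial_n\psi(x_0)>0$. Then $w_v+\psi$ does not have a local maximum on $D$ at $x_0$.

*Proof.* Suppose that it does. Subtracting $d(\cdot,x_0)^4$ from $\psi$, we may assume that the maximum is strict.

Put $m_h=|\nabla\psi|^2+E_h-V$. Then $e^{\psi/h}P_he^{-\psi/h}=P_1+P_2$, where
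$$P_1=-h^2\Delta-m_h,\qquad P_2=h(2\nabla\psi\cdot\nabla+\Delta\psi).$$
Let $z$ be real, smooth, supported near $x_0$, and zero on the boundary if there is one. Integration by parts gives
$$\langle P_1z,P_2z\rangle=h\!\int\!\Big(2\nabla^2\psi(h\nabla z,h\nabla z)+\langle\nabla m_h,\nabla\psi\rangle z^2-\tfrac{h^2}2(\Delta^2\psi)z^2\Big)+h^3\!\!\int_{x_n=0}\!\!\partial_n\psi\,(\partial_nz)^2 .$$
The last term is absent in the interior case. It is nonnegative if $\partial_nz=0$ or $\partial_n\psi>0$ on the boundary.

Take both inequalities in (2.2) strict. Near $x_0$, for small $h$ and some $c>0$,
$$\nabla^2\psi(\xi,\xi)\ge(c-\beta)|\xi|^2-C\langle\xi,\nabla\psi\rangle^2,\qquad \tfrac12\langle\nabla m_h,\nabla\psi\rangle\ge\beta m_h+c .$$
We also have $\langle P_1z,z\rangle=\|h\nabla z\|^2-\int m_hz^2$ and $\|h\nabla\psi\cdot\nabla z\|\le\|P_2z\|+Ch\|z\|$. Hence
$$\langle P_1z,P_2z\rangle\ge2h\Big(c\|h\nabla z\|^2+(c-Ch^2)\|z\|^2-\beta\langle P_1z,z\rangle-C\|P_2z\|^2\Big).$$
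Use $|\beta\langle P_1z,z\rangle|\le\frac c4\|z\|^2+C\|P_1z\|^2$, and expand $\|(P_1+P_2)z\|^2$. For small $h$ we obtain
$$ch\big(\|z\|^2+\|h\nabla z\|^2\big)\le\|(P_1+P_2)z\|^2.\tag{2.3}$$
Taking real and imaginary parts extends this to complex $z$.

Apply (2.3) to $z=e^{\psi/h}\chi v_h$, where $\chi$ is a cutoff equal to $1$ near $x_0$. By (2.1), the rate of $\|z\|+\|h\nabla z\|$ is at least $(w_v+\psi)(x_0)$. On the other hand,
$$(P_1+P_2)z=e^{\psi/h}\chi P_hv_h+e^{\psi/h}[P_h,\chi]v_h .$$
If $\operatorname{supp}\chi$ is small, both terms have strictly smaller rate. For the first term this follows from the hypothesis on $P_hv_h$. For the second it follows from (2.1) and strictness of the maximum. This is a contradiction. ∎

In particular, $w+\psi$ has no finite local maximum at a point where $\psi$ is admissible.

## 3. Lower bounds for the rate function

Let $r$ be smooth with $\nabla r\ne0$. Let $\psi=F(r)$ with $F'=-f<0$, so that $\nabla^2\psi=-f'\,dr\otimes dr-f\nabla^2r$. Suppose that $\nabla^2r(e,e)\le\theta$ for all unit $e\perp\nabla r$. Taking $\beta=f\theta$ in (2.2), we see that $\psi$ is admissible if
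$$-ff'|\nabla r|^4>f^2\nabla^2r(\nabla r,\nabla r)+\tfrac12\langle\nabla W,\nabla r\rangle+\theta\,(f^2|\nabla r|^2+W).\tag{3.1}$$

**Proposition 3.1.** With $H$ and $I$ as in Theorem 1 or Theorem 3(a), we have $\max_Hw\ge-I$.

*Proof.* Let $r=d(\cdot,H)$.

*Step 1: a support function.* Let $r(x)=t>0$, with $J>0$ on $[0,t]$. We construct a smooth $\tilde r\ge r$ near $x$ such that, at $x$,
$$\tilde r=t,\qquad|\nabla\tilde r|=1,\qquad\nabla^2\tilde r(v,v)\le\frac{J'(t)}{J(t)}|v^\perp|^2.\tag{3.2}$$
Here $v^\perp$ is the part of $v$ orthogonal to $\nabla\tilde r$.

Let $\gamma:[0,t]\to M$ be a minimizing unit-speed geodesic from $H$ to $x$. For $v=v^\perp+v_0\dot\gamma(t)$, extend $v^\perp$ by parallel transport and put
$$X_v(s)=\frac{J(s)}{J(t)}v^\perp(s)+\frac st\,v_0\dot\gamma(s).$$
The vector $X_v(0)$ is tangent to $H$. So there are curves $c_v$ from $H$ to $\exp_xv$, depending smoothly on small $v$, with $c_0=\gamma$ and with derivative $v\mapsto X_v$ at $0$. Let $\tilde r(\exp_xv)$ be the length of $c_v$.

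The first variation formula gives $\nabla\tilde r(x)=\dot\gamma(t)$. The second variation formula gives
$$\nabla^2\tilde r(v,v)\le\frac{|v^\perp|^2}{J(t)^2}\Big(k+\int_0^t(J'^2-\kappa J^2)\,ds\Big)=\frac{J'(t)}{J(t)}|v^\perp|^2 .$$
This proves (3.2).

*Step 2: comparison.* Let $d'>d$, with $J>0$ on $[0,d']$. Let $f$ be continuous on $[0,d']$, and smooth and positive on $(0,d')$, where it satisfies
$$-ff'>\tfrac12|\nabla V(x)|+\frac{J'}J\big(f^2+W(x)\big)\qquad\text{for all }x\in M.\tag{3.3}$$
Put $F(t)=\int_t^df$.

The function $w+F(r)$ attains its maximum over $\{r\le d'\}$ at some point $x$. It equals $0$ at a point of $K$ nearest to $H$, and it is negative where $r=d'$. So the maximum is nonnegative and $r(x)<d'$.

Suppose that $r(x)>0$. Since $F$ is decreasing, $w+F(\tilde r)$ also has a local maximum at $x$. By (3.1)–(3.3), $F(\tilde r)$ is admissible there, contradicting Lemma 2.1. Hence $x\in H$, and
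$$\max_Hw\ge-\int_0^df .$$

*Step 3: the choice of $f$.* In the Laplace case take $\eta>0$ and
$$f(t)^2=\frac{J(d)^2+\eta(1+d-t)}{J(t)^2}-1 .$$
This is positive on $[0,d']$ when $d'$ is close to $d$. It satisfies
$$-ff'=\frac{J'}J(f^2+1)+\frac\eta{2J^2},$$
so (3.3) holds. Now let $\eta\to0$.

For Theorem 3(a), take $\kappa\le0$, $d<d'<2d$, and $f^2=2\lambda(d'-t)$. Then $-ff'=\lambda$, $f^2=O(d)$, and $J'/J=k+O(d)$. So (3.3) holds for small $d$. Now let $d'\to d$. ∎

**Proposition 3.2.** In the setting of Theorem 3(b), we have $\sup_{H_t}w\ge-\frac23\sqrt{2\lambda}\,t^{3/2}$ for $0<t<t_0$, with $t_0$ independent of the sequence.

*Proof.* Put $r=t-\rho+\delta\,d(\cdot,q_0)^2$ and $\theta=k_0+3\delta$. The derivatives of $r$ do not depend on $t$. Choose $\delta>0$, and then $\ell>0$, so small that $\overline{B(q_0,\ell)}\subset B$ and, on this closed ball,
$$\nabla r\neq0,\qquad\nabla^2r\le\theta\ \text{ on }(\nabla r)^\perp,\qquad\lambda|\nabla r|^4>\tfrac12\langle\nabla W,\nabla r\rangle+\theta W .$$

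Let $t<t'<2t<\delta\ell^2$. Put $f(s)^2=2\lambda(t'-s)$ and $F(s)=\int_s^tf$. The compact set
$$Y=\overline{B(q_0,\ell)}\cap\{\rho\le t,\ r\le t'\}$$
does not meet $\partial B(q_0,\ell)$. On $Y$ we have $r\ge0$ and $f(r)^2\le4\lambda t$. So for small $t$, (3.1) holds on $Y\cap\{r<t'\}$.

The function $w+F(r)$ vanishes at $q_0$ and is negative where $r=t'$. By Lemma 2.1, its maximum over $Y$ is attained on $\{\rho=t\}$. At that point $w\ge-F(0)$. Let $t'\to t$. ∎

**Proposition 3.3.** Under the hypotheses of Theorem 4, let $\rho$ be $d_E$ or $d(\cdot,\{V\le E\})$. For small $t>0$, depending only on $g,V,E$, the function $d_E$ is smooth without critical points on $\{0<d_E\le t\}$, and
$$\max_{\{\rho=t\}}(w+d_E)\ge0 .$$

*Proof.* We first describe $d_E$ near $\{V=E\}$. For $z\in\{V=E\}$, solve
$$\nabla_s\dot X=2\nabla V(X),\qquad X(z,0)=z,\qquad\dot X(z,0)=0 .$$
Then $\frac14|\dot X|^2=V-E$. The solution is even in $s$, so by Whitney's theorem it is a smooth function of $(z,s^2)$. Its derivative with respect to $s^2$ at $0$ is $\nabla V(z)$. Thus $(z,s^2)$ are smooth coordinates on a collar of $\{V=E\}$ in $\{V\ge E\}$.

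The action $\Phi=\int_0^s(\frac14|\dot X|^2+V-E)$ is odd in $s$. It has the form $\frac23s^3b(z,s^2)$, with $b$ smooth and $b(z,0)=|\nabla V(z)|^2>0$. The first variation formula gives $\nabla\Phi=\dot X/2$ for $s>0$, so $|\nabla\Phi|^2=V-E$. Hence $\Phi=d_E$ in a smaller collar.

It follows that $y=(\frac32d_E)^{2/3}=s^2b^{2/3}$ extends to a smooth defining function of $\{V=E\}$, and
$$y|\nabla y|^2=V-E\qquad\text{for }0\le y\le y_0 .$$

Let $\psi=\int_0^yf$, where $f(y)=(y+\eta e^{Ly})^{1/2}$ and $\eta>0$. For $0\le y\le y_0$ and unit $e\perp\nabla y$,
$$m=\eta e^{Ly}|\nabla y|^2,\qquad\nabla^2\psi(e,e)\ge-Cf,\qquad\langle\nabla m,\nabla\psi\rangle\ge fm\,(L|\nabla y|^2-C).$$
Here $C$ is independent of $\eta$ and $L$. Fix $L$ large, independently of $\eta$. Then (2.2) holds with $\beta=Cf$. By openness, $\psi$ is admissible on $\{-\delta\le y\le y_0\}$ for some $\delta=\delta(\eta)>0$.

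Let $t$ be so small that $\{0<\rho\le t\}$ lies in the collar. Consider $w+\psi$ on the compact set $\{-\delta\le y\le0\}\cup\{0<\rho\le t\}$. By hypothesis it vanishes at some point of $\{y=0\}$, and it is negative on $\{y=-\delta\}$. Lemma 2.1 gives $\max_{\{\rho=t\}}(w+\psi)\ge0$. As $\eta\to0$, $\psi\to d_E$ uniformly on $\{\rho=t\}$. ∎

## 4. From the rate function to restrictions

### Cauchy data

**Proposition 4.1.** For every open piece $\Gamma$ of a hypersurface,
$$\sup_\Gamma w\le b:=\Lambda\big(\|u_h\|_{L^2(\Gamma)}+\|\partial_\nu u_h\|_{L^2(\Gamma)}\big).$$

*Proof.* Suppose that $w(x_0)>b$ for some $x_0\in\Gamma$. In Fermi coordinates centred at $x_0$, put
$$v_h=u_h-u_h(x',0)-x_n\partial_nu_h(x',0).$$
By interpolation, $u_h-v_h$ has local $H^2$ rate at most $b$. So $\Lambda\|P_hv_h\|\le b$ near $x_0$. Also $w_v(x_0)=w(x_0)$ on at least one of the two half-neighbourhoods, say $D=\{x_n\ge0\}$.

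Let $\phi=-x_n+Lx_n^2-|x'|^2$. Choose $\beta_0$ with $\nabla^2\phi>-\beta_0$ on $(\nabla\phi)^\perp$ at $x_0$; this condition does not involve $L$. Then choose $L>0$ with $2L>\beta_0$, so that $\nabla^2\phi(\nabla\phi,\nabla\phi)>\beta_0|\nabla\phi|^2$ at $x_0$.

Both inequalities persist on a small closed half-ball $B_+$, on which $\phi\le0$ with equality only at $x_0$. For all large $\tau$, the function $\tau\phi$ is admissible on $B_+$ with $\beta=\tau\beta_0$, because
$$\langle\nabla m,\nabla(\tau\phi)\rangle-2\beta m\ge c\tau^3-C\tau .$$

For large $\tau$, the maximum of $w_v+\tau\phi$ over $B_+$ is attained at a point $x$ off the curved boundary. There $w_v(x)\ge w_v(x_0)>b$. Since $v_h=\partial_nv_h=0$ on $\{x_n=0\}$, this contradicts Lemma 2.1. ∎

**Corollary 4.2.** If $D$ is a half-neighbourhood of $x_0$, then $\Lambda\|u_h\|_{L^2(D)}\ge w(x_0)$.

*Proof.* By interpolation and the trace theorem, the Cauchy data near $x_0$ have rate at most $\Lambda\|u_h\|_{L^2(D)}$. Apply Proposition 4.1. ∎

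### Almost every leaf

**Lemma 4.3.** Assume (S). Let $F_h$ be smooth maps from a compact interval $T$ to a Hilbert space, with each derivative bounded by a power of $1/h$. For all $t\in T$ outside a set of Hausdorff dimension zero, and every $\varepsilon>0$,
$$\|F_h'(t)\|\le e^{\varepsilon/h}\|F_h(t)\|+e^{-1/(\varepsilon h)}\qquad\text{for all small }h.\tag{4.1}$$

*Proof.* It suffices to treat one $\varepsilon$, and then take the union of the exceptional sets for $\varepsilon=1,\frac12,\frac13,\dots$. Let $B_h$ be the set of $t$ at which the inequality fails.

Fix $\delta>0$ and an integer $N$ with $N\delta>\varepsilon+1/\varepsilon$. Divide $T$ into $O(e^{\delta/h})$ intervals of length at most $e^{-\delta/h}$. On each interval let $G$ be the Taylor polynomial of $F_h$ of degree $N$ at the midpoint. For small $h$, uniformly over the intervals,
$$\|F_h'-G'\|+e^{\varepsilon/h}\|F_h-G\|\le e^{-1/(\varepsilon h)} .$$
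Hence $\|G'(t)\|>e^{\varepsilon/h}\|G(t)\|$ at each point $t\in B_h$ of the interval.

The coefficients of $G$ span a space of dimension at most $N+1$. In an orthonormal basis of this space, some scalar component $p$ of $G$ satisfies $|p'(t)|>e^{\varepsilon/h}|p(t)|$. Since $p'/p=\sum_i(t-z_i)^{-1}$, the point $t$ lies within $Ne^{-\varepsilon/h}$ of a complex root $z_i$ of $p$.

There are at most $N(N+1)$ such roots per interval. So $B_h$ is covered by $O(e^{\delta/h})$ intervals of length $2Ne^{-\varepsilon/h}$. By (S),
$$\sum_je^{(\delta-s\varepsilon)/h_j}<\infty\qquad\text{for }s>\delta/\varepsilon .$$
Thus the set of points lying in infinitely many $B_{h_j}$ has dimension at most $\delta/\varepsilon$. This set does not depend on $\delta$, so its dimension is zero. ∎

**Proposition 4.4.** Assume (S), and let $H_t$ be as in Theorem 2, with $V$ arbitrary. There is a set $\mathcal E$ of dimension zero such that, for $t\notin\mathcal E$, every open $\Gamma\subset H_t$ and every subsequence,
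$$\Lambda\|u_h\|_{L^2(\Gamma)}\ge\sup_\Gamma w .$$

*Proof.* Take a countable base for the domain of $\rho$ consisting of relatively compact coordinate boxes $G\times T$ in which $x_n=\rho$. For each box apply Lemma 4.3 to $F_h(t)=u_h(\cdot,t)\in L^2(G)$. Let $\mathcal E$ be the union of the exceptional sets.

Let $t\notin\mathcal E$ and $x\in\Gamma$. Choose a box about $x$ with $G\times\{t\}\subset\Gamma$. By (4.1), along any subsequence, $\partial_{x_n}u_h(\cdot,t)$ has $L^2(G)$ rate at most $\Lambda\|u_h\|_{L^2(\Gamma)}$. By interpolation, the same holds for the tangential derivatives near $x$, and hence for the normal derivative. Proposition 4.1 now bounds $w(x)$. ∎

### Lacunary sets

In this subsection $U$ is lacunary with exponent $A$.

**Lemma 4.5.** For each compact $S\subset U$ there is $c>0$ with the following property. If $\psi$ is smooth, $x\in S$, $w(x)>-A$ and $|\nabla\psi(x)|<c$, then $w+\psi$ has no local maximum at $x$. In particular, $\max_Sw<0$.

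*Proof.* By compactness we may assume that $S$ lies in one of the sets $O$ of the definition. Let $p(x,\zeta)=g^{ij}\zeta_i\zeta_j-W$. The zeros of $p(x,\xi+i\eta)$ with $|\eta|\le1$ form a bounded set, and $p,q$ have no common real zero. So for some $c>0$ they have no common zero $(x,\xi+i\eta)$ with $x\in S$ and $|\eta|\le c$.

If $|\nabla\psi(x)|<c$, then near $x$ the operator $e^{\psi/h}Q_he^{-\psi/h}$ is elliptic on the characteristic set of $e^{\psi/h}P_he^{-\psi/h}$. The latter operator is elliptic for large $\xi$. The semiclassical elliptic estimate [Z], with a microlocal partition of unity, gives
$$\|e^{\psi/h}v\|\le C\big(\|e^{\psi/h}P_hv\|+\|e^{\psi/h}Q_hv\|\big)$$
for small $h$ and $v$ supported near $x$.

If $w+\psi$ had a local maximum at $x$, we could make it strict and take $v=\chi u_h$. As in Lemma 2.1, the right side would have smaller rate than the left. Here we use that the local rates of all derivatives of $u_h$ are at most $w$.

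Finally, a point with $w(x)=0$ is a maximum of $w$. Taking $\psi=0$ shows that $S$ contains no such point. ∎

**Proposition 4.6.** Let $N\subset M$ be compact. Let $\rho$ be smooth near $N$, with $0$ a regular value. Suppose that $X=N\cap\{\rho\ge0\}$ is contained in $U$, and put $\Gamma=\{\rho=0\}\cap\operatorname{int}N$. Then
$$\max_Xw\le b:=\max\Big\{\Lambda\|u_h\|_{L^2(\Gamma)},\ \max_{X\cap\partial N}w,\ -A\Big\}.$$

*Proof.* Suppose not. For small $\tau>0$, a maximum point $x_0$ of $w+\tau\rho$ on $X$ satisfies $w(x_0)>b$. So $x_0\notin\partial N$. For small $\tau$, Lemma 4.5 also excludes $\rho(x_0)>0$. Thus $x_0\in\Gamma$.

Take Fermi coordinates in which $X=\{x_n\ge0\}$ near $x_0$. On this half-neighbourhood put $v_h=u_h-u_h(x',0)$. By interpolation, $u_h-v_h$ has local $H^2$ rate at most $b$. Together with Corollary 4.2 this gives, near $x_0$,
$$\Lambda\|P_hv_h\|\le b,\qquad w_v\le\max(w,b),\qquad w_v(x_0)=w(x_0).$$
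So $w_v+\tau\rho$ has a local maximum at $x_0$.

Put $\sigma=\frac\tau2\partial_n\rho(x_0)>0$ and
$$\psi=\tau\rho-\sigma x_n+Lx_n^2 .$$
For small $x_n\ge0$ we have $\psi\le\tau\rho$, so $w_v+\psi$ also has a local maximum at $x_0$.

At $x_0$ we have $\nabla\psi=\sigma\partial_n$. Neither $m$ nor the tangential Hessian of $\psi$ at $x_0$ depends on $L$, whereas $\langle\nabla m,\nabla\psi\rangle=4L\sigma^2+O(1)$. So $\psi$ is admissible at $x_0$ for large $L$. Since $v_h=0$ on the boundary and $\partial_n\psi(x_0)>0$, this contradicts Lemma 2.1. ∎

The next lemma shows that, near $M\setminus U$, every closed hypersurface in $U$ has a side facing away from $M\setminus U$.

**Lemma 4.7.** Let $Z\subset M$ be compact with finitely many components. There is a compact neighbourhood $N$ of $Z$ with the following property. Every closed hypersurface $H\subset M\setminus Z$ is, near $N$, the regular zero set of a smooth function $\rho$ with $\rho<0$ on $Z$.

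*Proof.* Since $H^1(M;\mathbb Z_2)$ is finite, there are finitely many isomorphism classes of real line bundles on $M$. So there is one open neighbourhood $N'$ of $Z$ over which every line bundle that is trivial near $Z$ is trivial. Shrink $N'$ to a disjoint union of open sets, each containing exactly one component of $Z$. Let $N\subset N'$ be a compact neighbourhood of $Z$.

A closed hypersurface $H$ is the transverse zero set of a section of a real line bundle. This bundle is trivial on $M\setminus H\supset Z$, hence on $N'$. On $N'$ the section is therefore a function $\rho$. It has constant nonzero sign on each component of $Z$. Change its sign, where necessary, on the corresponding parts of $N'$. ∎

## 5. Proofs of the lower bounds

**Theorem 1(a).** Proposition 3.1 gives $\max_Hw\ge-I$ for every subsequence. The bound on neighbourhoods follows from the definition of $w$, and $(C_I)$ follows from Proposition 4.1.

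**Theorem 1(b).** Take $N$ from Lemma 4.7 with $Z=M\setminus U$. The set $M\setminus\operatorname{int}N$ is compact and lies in $U$. By Lemma 4.5 there is $a\in(0,A]$ with $w\le-a$ on this set. This holds for the full sequence, hence for all subsequences.

Let $H\subset U$ satisfy $I<a$. Take $\rho$ from Lemma 4.7, so that $X=N\cap\{\rho\ge0\}\subset U$. Fix any subsequence. By Proposition 3.1, some point of $H$ has $w\ge-I>-a$. This point lies in $N$, hence in $X$. Proposition 4.6 gives
$$-I\le\max\{\Lambda\|u_h\|_{L^2(H)},\,-a\},$$
which proves $(R_I)$.

If $H$ bounds a compact domain in $U$, apply Proposition 4.6 with $N=M$ and a defining function of that domain.

**Theorem 2.** Part (a) follows from Propositions 3.1 and 4.4.

For (b), let $\Gamma\subset H_t$ be open, and take a closed disc $\Gamma'\subset\Gamma$. By the theorem of [GL] quoted in the introduction, $\Gamma'$ satisfies $(C_I)$ for some finite $I$. Since $w$ can be computed with $C^1$ norms, $\max_{\Gamma'}w\ge-I$ for every subsequence. Proposition 4.4 gives $(R_I)$ on $\Gamma$.

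**Theorem 3.** The proofs of Theorems 1(a), 1(b) and 2(a) apply unchanged to (a).

In (b), the first two assertions follow from Proposition 3.2 combined with Propositions 4.1 and 4.4. For the last, Lemma 4.5 gives $a\in(0,A]$ with $w\le-a$ on $\partial B\cap\{\rho\ge0\}$. When $t$ is so small that $I<a$, apply Proposition 4.6 to $N=\overline B$ and the function $\rho-t$.

**Theorem 4.** Agmon's estimate $w\le-d_E$ (see [TW, §1]) gives both upper bounds. Proposition 3.3 and (2.1) give the lower bound on the annulus.

The set $\{V>E\}$ is lacunary with $Q_h=P_h$ and $A=\infty$. It contains the smooth compact domain $\{d_E\ge\tau\}$. By Propositions 4.6 and 3.3, along every subsequence,
$$\Lambda\|u_h\|_{L^2(\{d_E=\tau\})}\ge\max_{\{d_E=\tau\}}w\ge-\tau .\qquad∎$$

## 6. Sharpness and counterexamples

Examples of this separated type are classical; compare [GL] and [LL].

**Example 6.1 (proof of Theorem 1(c)).** Use polar coordinates $(r,\omega)$ on $S^n$. Let $r_0=\operatorname{arccot}k$, $R=r_0+d<\pi/2$, and $H=\{r=r_0\}$. With $\kappa=1$ we have $J(t)=\sin(r_0+t)/\sin r_0$, so
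$$I=\int_{r_0}^R\sqrt G\,dr,\qquad G=\frac{\sin^2R}{\sin^2r}-1 .$$

Take spherical harmonics $u_h=v(r)Y_\ell(\omega)$ with $\nu_h:=h^2\ell(\ell+n-2)\to\sin^2R$. Pass to a subsequence with a defect measure. The operator $Q_h=-h^2\Delta_\omega-\nu_h$ is smooth on $S^n$ and annihilates $u_h$. It makes the cap $\{r<R\}$ lacunary with $A=\infty$.

The defect measure is flow invariant and is carried by great circles on which $\min r=R$. Hence $d(H,K)=d$, and Theorem 1(b) gives $(R_I)$.

For the upper bound, let $\phi=(1-\delta)\int_{\max(r,r_0/2)}^{R-\delta}\sqrt G$ for $r\le R-\delta$, and $\phi=0$ elsewhere. Agmon's identity reads
$$\int h^2|\nabla(e^{\phi/h}u_h)|^2=\int(1+|\nabla\phi|^2)e^{2\phi/h}|u_h|^2 .$$
Keeping only the angular derivatives on the left gives
$$\int\Big(\frac{\nu_h}{\sin^2r}-1-|\nabla\phi|^2\Big)e^{2\phi/h}|u_h|^2\le0 .$$
For small $h$, the bracket is at least $c_\delta>0$ on $\{r<R-\delta\}$, and at least $-1$ elsewhere. So $\|e^{\phi/h}u_h\|=O(1)$, and $w\le-\phi$. Letting $\delta\to0$ gives $w\le-I$ on $H$. Therefore $h\log\|u_h\|_{L^2(H)}\to-I$. ∎

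The same example shows that Theorem 1(a) is optimal. Since $I\to\infty$ as $r_0\to0$ with $d$ fixed, the exponent must depend on $k$.

**Example 6.2 (open arcs).** On $S^2$ let $u_h=c_\ell\sin^\ell r\,\sin\ell\vartheta$, with $h^{-2}=\ell(\ell+1)$. Then $K$ is the equator. Its complement $U$ is lacunary with $Q_h=(hD_\vartheta)^2-h^2\ell^2$. Moreover $P_h^2+Q_h^2$ annihilates $u_h$ and is elliptic over $U$, as required in [CT].

However, $u_h$ vanishes on every arc of the meridian $\{\vartheta=0\}$. Such arcs in $U$ extend to closed curves in $U$, and they can be arbitrarily close to $K$. So no lower bound holds for all open pieces.

Further, the meridian $\{\vartheta=t\}$ is not good if $|\sin\ell t|<e^{-\ell^2}$ for infinitely many $\ell$. These $t$ form a dense $G_\delta$. So "dimension zero" in Theorem 2 cannot be replaced by "countable" or "nowhere dense".

**Example 6.3 (the constant $a$ must depend on the sequence).** On the torus take $g=dx^2+b(x)^2d\vartheta^2$, with $b=2-\cos x$. Let $H=\{x=0\}$, and fix any $d\in(0,\pi)$.

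Apply the one-dimensional Weyl law to $-\ell^{-2}b^{-1}\partial_xb\,\partial_x+b^{-2}$ on odd functions. It gives Laplace eigenfunctions $u_h=v(x)e^{i\ell\vartheta}$ with $v$ odd and $h\ell\to b(d)$.

The operator $hD_\vartheta-h\ell$ makes $\{|x|<d\}$ lacunary with $A=\infty$. Any defect measure is carried by geodesics that turn at $x=\pm d$, so $d(H,K)=d$. Yet $u_h|_H=0$, and $d$ is arbitrarily small.

## 7. Order-zero lacunary operators

Definition 1.1 of [CT] uses a properly supported elliptic $Q\in\Psi_h^0(U)$ such that
$$\|\chi_2Q\chi_1u_h\|=O(e^{-A/h})\tag{7.1}$$
for all $\chi_1,\chi_2\in C_c^\infty(U;[0,1])$ with $\chi_1=1$ on $\operatorname{supp}\chi_2$. The constant $A>0$ depends only on the sequence. This is a special case of our definition.

**Proposition 7.1.** Under (7.1), $w\le-A$ on $U$. Hence $U$ is lacunary with exponent $A$ and $Q_h=1$.

*Proof.* Let $F\subset U$ be a small closed ball. Put $b=\max_Fw$, which we may assume finite. Take $\chi,\tilde\chi\in C_c^\infty(U;[0,1])$ with $\chi=1$ near $F$ and $\tilde\chi=1$ on $\operatorname{supp}\chi$.

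Let $\mathcal C$ and $\mathcal C'$ be the cones of nonnegative smooth functions supported in $F$ and in $\operatorname{supp}\chi\setminus\operatorname{int}F$, respectively. For $\theta\in\mathcal C$ and $\theta'\in\mathcal C'$, the three functions
$$\theta Q\chi u_h,\qquad\theta Q\theta'u_h,\qquad\theta'Q\theta u_h\tag{7.2}$$
are $O(e^{-A/h})$ in $L^2$. To see this, scale so that $\theta,\theta'\le1$, and use (7.1) with $\chi_1=\chi,\ \tilde\chi,\ \tilde\chi-\theta',\ \tilde\chi-\theta$.

The space $\mathcal C\times\mathcal C'$ is complete in the $C^\infty$ topology. By Baire's theorem, the bounds are uniform on a neighbourhood of some $(\theta_0,\theta_0')$. Add small multiples of $\theta,\theta'$ to $\theta_0,\theta_0'$ and take differences. This shows that, for some $N$, the norms of (7.2) are at most
$$Ce^{-A/h}(1+\|\theta\|_{C^N})(1+\|\theta'\|_{C^N}).$$
We may therefore let the cutoffs depend on $h$.

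Fix $\delta>0$ and put $\sigma=e^{-\delta/h}$. Cutting off in the distance to $\partial F$ at scale $\sigma$, write $\chi=\theta+\zeta+\theta'$. Here $\theta\in\mathcal C$ and $\theta'\in\mathcal C'$ have $C^N$ norms $O(\sigma^{-N})$, and $0\le\zeta\le1$ is supported within distance $\sigma$ of $\partial F$. Then
$$\chi Q\theta u_h=\big(\theta Q\chi u_h-\theta Q\theta'u_h+\theta'Q\theta u_h\big)-\theta Q\zeta u_h+\zeta Q\theta u_h .$$
We bound the three parts.

* The bracket has rate at most $-A+2N\delta$.
* We have $\Lambda\|\zeta u_h\|\le b-\delta/2$, so the same bound holds for $\theta Q\zeta u_h$.
* The norm of $\theta u_h$ in $W^{1,1}\cap L^\infty\subset H^{1/4}$ is at most $C\|u_h\|_{C^1(F)}$. The operator $Q$ is polynomially bounded on $H^{1/4}$. The Sobolev and Hölder inequalities then give $\Lambda\|\zeta Q\theta u_h\|\le b-\delta/(4n)$.

On the other hand, Corollary 4.2 gives $\Lambda\|u_h\|_{L^2(F)}=b$, so $\Lambda\|\theta u_h\|=b$. Ellipticity gives $\|\theta u_h\|\le C\|\chi Q\theta u_h\|$ for small $h$. Therefore
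$$b\le\max\{-A+2N\delta,\ b-\delta/(4n)\}.$$
So $b\le-A+2N\delta$, and we let $\delta\to0$. ∎
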